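\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The co-Hopf property for Artin groups beyond dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the co-hopfian Artin groups among those with no irreducible parabolic subgroup of rank three of spherical or Euclidean type. This class contains groups of every dimension. It includes all XL-type Artin groups, all two-dimensional Artin groups of hyperbolic type, and all Artin groups with no label $3$ or $4$, over arbitrary graphs. Such a group embeds properly in itself exactly when its presentation graph displays one of two obstructions: a splitting whose edge group is centralised from both sides, or a non-surjective transvection.
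\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Let $\Gamma$ be a finite simplicial graph with vertex set $S$, whose edges carry integer labels $m_{st}\geq 2$. Put $m_{st}=\infty$ for distinct non-adjacent vertices. The \textbf{Artin group} $A_\Gamma$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ for each edge, both sides having $m_{st}$ letters.

A group is \textbf{co-hopfian} if all its injective endomorphisms are surjective. Sela proved that a non-elementary torsion-free hyperbolic group is co-hopfian exactly when it is not a free product \cite{Sela}. Blufstein--Martin--Vaskou raised the problem of determining the co-hopfian Artin groups \cite{BMV}. They solved it when all labels are at least $6$, and when $\Gamma$ is complete and of XL-type (all labels at least $4$). These groups have dimension at most two, and the proofs use the standard trees of a two-dimensional Deligne complex. In higher dimension, the only irreducible co-hopfian examples we know in the literature are those of types $\widetilde A_n$ and $\widetilde C_n$, treated by Bell--Margalit through mapping class groups \cite{BM07}. Related results were obtained by Caprace for $2$-spherical Coxeter groups \cite{Caprace}, and by Casals-Ruiz for atomic right-angled Artin groups \cite{CR}.

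Edges labelled $2$ change the nature of the problem. A generator may be sent to a product of commuting elements, some of them hyperbolic. Moreover, the Cycle of Standard Trees Property used in \cite{BMV} already fails for the triangle with labels $(2,3,7)$, as shown there. We prove a Sela-type criterion that allows such edges and places no bound on the dimension.

\paragraph{Statement of results.}
The \textbf{irreducible components} of $T\subseteq S$ are the connected components of the graph on $T$ in which $s,t$ are joined when $m_{st}\neq 2$. The set $T$ is \textbf{spherical} if its Coxeter group is finite. We write $T^\perp$ for the set of vertices joined to every vertex of $T$ by an edge labelled $2$, and $\st(T)$ for the union of $T$ and its neighbours in $\Gamma$.

\begin{definition}
The graph $\Gamma$ is \textbf{locally hyperbolic} if each of its triangles either has at least two labels equal to $2$, or has labels $p,q,r$ with $1/p+1/q+1/r<1$.
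\end{definition}

This excludes exactly six triangles: $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, $(2,3,6)$, $(2,4,4)$ and $(3,3,3)$. The corresponding class of Artin groups is closed under graph products.

\begin{definition}
A \textbf{two-sided separation} consists of a set $T\subseteq S$ and vertices $a,b$ in different connected components of $\Gamma-T$, such that the irreducible components of $a$ in $T\cup\{a\}$ and of $b$ in $T\cup\{b\}$ are both spherical.

Consider the graph on $S$ formed by the edges with odd label. A connected component $J$ of this graph is a \textbf{central class} if it lies in a spherical irreducible component of $\st(J)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be locally hyperbolic. Then $A_\Gamma$ is co-hopfian if and only if $\Gamma$ has no two-sided separation and no central class.
\end{theorem}

In dimension two the criterion takes the following form. It extends the characterisation in \cite{BMV}, in particular to all of XL-type.

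\begin{corollary}\label{cor:two}
Suppose that $|S|\geq3$ and that every triangle of $\Gamma$ satisfies $1/p+1/q+1/r<1$. Then $A_\Gamma$ is co-hopfian if and only if $\Gamma$ is connected and has no cut-vertex, every vertex lies on an edge with label at least $3$, and no two vertices $a,b$ are separated by $\{a,b\}^\perp$.
\end{corollary}

For complete graphs we obtain a counterpart of Caprace's theorem.

\begin{corollary}\label{cor:complete}
Let $\Gamma$ be complete and locally hyperbolic. Then $A_\Gamma$ is co-hopfian if and only if no irreducible component of $S$ is spherical.
\end{corollary}

The genericity result of \cite{BMV} uses a range of labels that grows with the rank. We can instead fix the distribution of the labels.

\begin{corollary}\label{cor:random}
Fix a probability measure on $\{2\}\cup\{5,6,\dots\}\cup\{\infty\}$ that gives positive mass to $2$ and to some other integer. Label the pairs of an $n$-element set independently according to it. With probability tending to $1$ the resulting Artin group is co-hopfian, while its cohomological dimension tends to infinity in probability.
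\end{corollary}

\paragraph{Strategy of the proofs and structure of the paper.}
We iterate an injective endomorphism $\varphi$ and study the objects that return to their own conjugacy class.

\medskip
\textit{Step 1:} In Section~\ref{sec:complex} we collapse the Deligne complex onto a two-dimensional CAT($-1$) complex $X_s$, one for each generator $s$. These complexes give the structure of centralisers in Section~\ref{sec:cent}. Other negatively curved complexes for such groups appear in \cite{MP,Mas}.

\medskip
\textit{Step 2:} In Section~\ref{sec:image} we determine a power of $\varphi$ on the dihedral parabolic subgroups that recur under iteration.

\medskip
\textit{Step 3:} In Section~\ref{sec:induction} we show by induction that $\varphi$ is onto on every invariant subgroup in a suitable family of centralisers. This resembles the arguments with links used for superinjective maps of curve complexes, as in \cite{BM06,BM07}. In the essential case the centraliser acts on a tree. The absence of two-sided separations bounds how much the iterates of $\varphi$ stretch this tree, by an estimate in the spirit of the bounded geodesic image theorem \cite{MM}. A count in the style of Stallings \cite{Sta} then gives surjectivity. Section~\ref{sec:cohopf} concludes.

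\paragraph{Generalisations and necessity of the hypotheses.}
The two obstructions prevent the co-Hopf property in every Artin group (Proposition~\ref{prop:obstructions}). Our proof of the converse does not cover the six excluded triangles. In the Euclidean cases, Lemma~\ref{lem:coord} fails because of the exotic dihedral subgroups found by Vaskou \cite{Vas}.

\begin{question}
Does the criterion of Theorem~\ref{thm:main} hold for all Artin groups?
\end{question}

\section{Background on Artin groups}

Until Section~\ref{sec:cohopf}, $\Gamma$ is locally hyperbolic and $A=A_\Gamma$. Irreducible spherical sets then have at most two elements. We write $C(\cdot)$ and $N(\cdot)$ for centralisers and normalisers in $A$, $Z(\cdot)$ for centres, and $H^g=gHg^{-1}$.

\subsection{Parabolic subgroups}

For $T\subseteq S$ let $A_T=\gen T$. The conjugates of these subgroups are the \textbf{parabolic subgroups}. We call the conjugates of standard generators \textbf{meridians}. The following results hold in all Artin groups.

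\begin{theorem}\label{thm:parabolic}
\leavevmode
\begin{enumerate}
\item \cite{vdL} $A_T$ is the Artin group of the subgraph induced by $T$, and $A_T\cap A_{T'}=A_{T\cap T'}$.
\item \cite[Theorem 1.1]{BP} A parabolic subgroup of $A$ contained in $A_T$ is a parabolic subgroup of $A_T$.
\item \cite{OAI} Every intersection of parabolic subgroups is parabolic.
\end{enumerate}
\end{theorem}

Thus every chain of parabolic subgroups is conjugate to a chain of standard ones. Every subset $H\subseteq A$ lies in a smallest parabolic subgroup $\PC(H)$, which is already the closure of a finite subset of $H$. A parabolic subgroup is the direct product of its irreducible \textbf{factors}. The closure of a subgroup of this product is the product of the closures of its projections.

\begin{lemma}\label{lem:type}
Let $U\subseteq S$ be irreducible with $|U|\geq2$. If $A_U$ is conjugate into $A_V$, then $U\subseteq V$.
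\end{lemma}

\begin{proof}
In the Coxeter group, $U$ is conjugate to a subset of $V$. By \cite{Deo}, this subset is reached by elementary moves. Such a move can change $U$ only if $U\cup\{s\}$ is irreducible and spherical for some $s\notin U$, and there is no such $s$.
\end{proof}

Consequently, an element that normalises a parabolic subgroup normalises each non-cyclic factor, and permutes the meridians generating the cyclic factors.

\subsection{Dihedral Artin groups}\label{sec:dihedral}

A \textbf{dihedral} Artin group is a group $B=A_{\{s,t\}}$ with $3\leq m=m_{st}<\infty$. Its centre is generated by $z_B=(st)^m$ if $m$ is odd, and by $z_B=(st)^{m/2}$ if $m$ is even. The quotient $B/Z(B)$ is the Fuchsian triangle group of type $(2,m,\infty)$ or $(m/2,\infty,\infty)$ respectively, and the meridians map to generators of its cusp subgroups.

It follows that non-central elements of $B$ have abelian centralisers, and that non-central roots of central elements have cyclic centralisers. For a meridian $u$ and $k\neq0$ we have $C_B(u^k)=\gen{u,z_B}\cong\mathbb Z^2$, and $u$ is the only meridian in this group. Finally, a homomorphism from $B$ to a torsion-free group is injective as soon as its kernel is central: if it kills a non-trivial power of $z_B$, then it kills $st$.

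\subsection{The Deligne complex}

We need some freedom in the choice of metric. Put $\theta_{st}=\pi/2$ if $m_{st}=2$. For the other edges choose $\theta_{st}\in(\pi/m_{st},\pi/2)$ so that the three angles of each irreducible triangle of $\Gamma$ still add up to less than $\pi$. Choose also lengths $\ell_t>0$ for $t\in S$.

For spherical $T$, take unit vectors $(e_t)_{t\in T}$ with $e_s\cdot e_t=-\cos\theta_{st}$, and let
\[K_T=\Big\{x=\sum_{t\in T} x_te_t \ \Big|\ x_t\geq0 \text{ and } x\cdot e_t\leq\ell_t \text{ for all } t\in T\Big\}.\]
This is a product of segments and quadrilaterals, one for each irreducible component of $T$. Let $K$ be the union of the $K_T$, glued along the face inclusions $K_{T'}\subseteq K_T$. The \textbf{Deligne complex} $D$ is the quotient of $A\times K$ by $(g,x)\sim(gt,x)$ whenever $x\cdot e_t=\ell_t$. It is simply connected \cite{CD}, and its vertices are the cosets $gA_T$ with $T$ spherical. For $V\subseteq S$, the Deligne complex of $A_V$ is a subcomplex $D_V$.

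\begin{proposition}
For all these choices, $D$ is CAT($0$) and $D_V$ is convex.
\end{proposition}

\begin{proof}
Charney's verification for the Moussong metric \cite[Theorem 3.2]{Cha} applies. The link of $gA_T$ is the orthogonal join of discrete sets, of the coset graphs of the dihedral factors of $A_T$, and of the link of $T$ in the nerve. The coset graph of $A_{\{s,t\}}$ has girth $2m_{st}$ by \cite[Lemma 6]{AS}, and its edges have length $\theta_{st}$, so it is CAT($1$). The nerve has edges of length $\pi-\theta_{st}\geq\pi/2$, and a clique has positive definite Gram matrix exactly when it is spherical. So the nerve and its links are metric flag complexes, and they are CAT($1$) by Moussong's Lemma \cite{Mou}.

A full subcomplex of such a metric flag complex is $\pi$-convex, because the double along it is again CAT($1$). Hence $D_V$ is locally convex, and so convex.
\end{proof}

In particular $A$ has finite cohomological dimension \cite{CD}. It is therefore torsion-free, and its abelian subgroups have bounded rank. All complexes below have finitely many shapes of cells, so their cellular isometries are elliptic or hyperbolic \cite{Bri}. We refer to \cite{BH} for CAT($0$) geometry.

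\section{The complex of a standard generator}\label{sec:complex}

Fix $s\in S$. Let $K^s$ consist of an edge $v_0v_1$, together with a triangle $v_0v_1v_B$ for each dihedral subgroup $B=A_{\{s,r\}}$. Write $B^\perp=A_{\{s,r\}^\perp}$. Attach to $v_0$, $v_1$ and $v_B$ the groups
\[A_{S\setminus\{s\}},\qquad \gen s\times A_{s^\perp},\qquad B\times B^\perp,\]
and to each simplex the intersection of the groups of its vertices. Let $X_s$ be the resulting complex of cosets. The group $A$ acts on it with strict fundamental domain $K^s$.

We define a map $K\to K^s$. If $s\notin T$, send $K_T$ to $v_0$. Otherwise, project $K_T$ to its factor involving $s$. If this factor is a segment, identify it with $v_0v_1$. If it is the quadrilateral of $B=A_{\{s,r\}}$, cut it along the diagonal through the origin. Map the half containing $\ell_se_s$ affinely onto $v_0v_1v_B$, with $0\mapsto v_0$ and $\ell_se_s\mapsto v_1$. Map the other half affinely onto $v_0v_B$, with $\ell_re_r\mapsto v_0$.

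Each fibre is connected, and its local groups generate the local group of its image. We obtain an equivariant map $D\to X_s$, written $x\mapsto\bar x$, with connected fibres.

\begin{proposition}\label{prop:cat}
The complex $X_s$ has an invariant piecewise hyperbolic CAT($-1$) metric.
\end{proposition}

\begin{proof}
First make $v_0v_1v_B$ a Euclidean triangle with $|v_0v_1|=\ell_s$ and angles $\pi/2-\theta_{sr}$, $\pi/2$, $\theta_{sr}$. Let all $\ell_t$ with $t\neq s$ tend to $0$, identifying the different metrics on $D$ by piecewise affine maps of the factors. Then $x\mapsto\bar x$ is $(1+o(1))$-Lipschitz. Conversely, a piecewise linear path from $\bar x$ to $\bar y$ lifts to a path from $x$ to $y$ made of finitely many segments. Each segment either lies in a fibre and has length tending to $0$, or has length tending to that of its image. Hence
\begin{equation}\label{eq:limit}
d_D(x,y)\longrightarrow d_{X_s}(\bar x,\bar y).
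\end{equation}
So the complete geodesic space $X_s$ satisfies the CAT($0$) four-point condition, and it is CAT($0$) by \cite[II.1.11]{BH}. In particular it is simply connected and its links are CAT($1$).

Now replace each triangle by the hyperbolic triangle with the same side $v_0v_1$ and the same angles at $v_0$ and $v_1$. If $\ell_s$ is small, the third angle is still larger than $\pi/m_{sr}$. The links at $v_0$ and $v_1$ are unchanged, and the link at $v_B$ is the coset graph of $B$. So all links are CAT($1$).
\end{proof}

From now on $X_s$ carries this metric.

\begin{lemma}\label{lem:convex}
Let $\sigma\subseteq A_V$ be an abelian parabolic subgroup, and let $F=\Fix(\sigma)\cap D_V$. Then $\bar F$ is a convex subcomplex of $X_s$. If $F$ is the union of two subcomplexes $F^-,F^+$ meeting in a single vertex $p$, then $\bar F^-\cap\bar F^+=\{\bar p\}$.
\end{lemma}

\begin{proof}
The set $F$ is convex for every choice of lengths. Its midpoints map to approximate midpoints, so $\bar F$ is convex for the Euclidean metric on $X_s$. For that metric, \eqref{eq:limit} gives $d(\bar x,\bar y)=d(\bar x,\bar p)+d(\bar p,\bar y)$ for $x\in F^-$ and $y\in F^+$. This proves the second assertion.

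For convexity in the hyperbolic metric, it remains to check the links at translates of the vertices $v_B$. Suppose that $\bar F$ contains such a vertex, with stabiliser $B\times B^\perp$. Each meridian of $\sigma$ lies in $B$ or in $B^\perp$. If none lies in $B$, then $\bar F$ contains the whole star of the vertex. If a meridian $u$ of $\sigma$ lies in $B$, the link in $\bar F$ consists of vertices fixed by $u$. These are pairwise at distance at least $\pi$, since $u$ fixes no edge of the coset graph.
\end{proof}

The first application is a description of normalisers; compare \cite{God}.

\begin{lemma}\label{lem:normaliser}
If $U$ is irreducible and $|U|\geq2$, then $N(A_U)=A_U\times A_{U^\perp}$.
\end{lemma}

\begin{proof}
Let $s\notin U\cup U^\perp$. The group $A_U$ fixes $v_0\in X_s$. If it fixed another point, it would fix an edge at $v_0$. It would then be conjugate into $A_{s^\perp}$ or into some $\gen r\times B^\perp$, and Lemma~\ref{lem:type} would give $U\subseteq s^\perp$. So $v_0$ is its only fixed point, and $N(A_U)\subseteq A_{S\setminus\{s\}}$. Now intersect over all such $s$.
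\end{proof}

Accordingly, we write $N(P)=P\times P^\perp$ for any parabolic subgroup $P$ without cyclic factors.

\begin{lemma}\label{lem:full}
Let $Q$ be an irreducible non-spherical parabolic subgroup, and let $X$ be one of the complexes $X_s$ of the Artin group $Q$. Point stabilisers in $X$ are proper parabolic subgroups of $Q$. If $H$ is a subgroup with $\PC(H)=Q$, then:
\begin{enumerate}
\item every proper parabolic subgroup of $Q$ normalised by $H$ is abelian;
\item $H$ contains an element that is hyperbolic on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertion on stabilisers follows from irreducibility. So does (1), by Lemma~\ref{lem:normaliser}.

For (2) we may assume that $H$ is finitely generated. It fixes no point of $X$. If it has no hyperbolic element, it fixes a point at infinity, by Gromov's classification of actions on hyperbolic spaces. Each generator then fixes a ray towards that point. These rays come arbitrarily close to one another, so they all meet the open star of one vertex. That vertex is fixed by $H$, a contradiction.
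\end{proof}

A hyperbolic isometry of $X_s$ has a unique axis. We will often use that an elliptic element commuting with it fixes this axis pointwise.

\section{Twists and their centralisers}\label{sec:cent}

A \textbf{twist} is a meridian, or an element $z_B$ with $B$ a dihedral parabolic subgroup. The closure of a twist is irreducible, so a twist in a parabolic subgroup lies in one of its factors. A \textbf{multitwist} is a product of non-zero powers of distinct commuting twists. These twists form its \textbf{support}.

\begin{lemma}\label{lem:twists}
\leavevmode
\begin{enumerate}
\item Pairwise commuting twists lie in a common spherical parabolic subgroup, and form a basis of a free abelian group.
\item The support of a multitwist $g$ lies in $\PC(g)$. An element commuting with $g$ permutes the support, and fixes those members that are not meridians. In particular $C(c^k)=C(c)$ for every twist $c$ and every $k\neq0$.
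\item Let $\sigma$ be an abelian parabolic subgroup. A twist that normalises $\sigma$ centralises it, and every root of an element of $\sigma$ lies in $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twists are elliptic on $D$, so commuting twists fix a common vertex. A dihedral factor $B$ of its stabiliser contains at most two of them, namely $z_B$ and one meridian. This gives (1).

The coordinate of $g$ in such a factor has the form $u^az_B^b$, and its closure is $B$ if $b\neq0$. An element commuting with $g$ normalises $\PC(g)$. So (2) follows from Lemma~\ref{lem:normaliser} and Section~\ref{sec:dihedral}.

An element that normalises $\sigma$ and is elliptic on $D$ fixes a point of $\Fix(\sigma)$. It therefore lies in a spherical parabolic subgroup containing $\sigma$, where (3) can be checked factor by factor. For a root $x$ with $x^k\in\sigma$, apply this with $\PC(x^k)$ in place of $\sigma$.
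\end{proof}

\begin{definition}
A subgroup of $A$ is \textbf{admissible} if it is the intersection of a parabolic subgroup with the centraliser of a set of meridians.
\end{definition}

This family is closed under conjugation and intersection. For a dihedral parabolic subgroup $B$, it contains $C(B)=\gen{z_B}\times B^\perp$ and $C(z_B)=N(B)$. So it contains $\gen c$ and $C(c)$ for every twist $c$. By Lemma~\ref{lem:twists}(2), an admissible subgroup contains the support of each of its multitwists.

\begin{proposition}\label{prop:structure}
Let $R$ be admissible, and let $Q_1,\dots,Q_k$ be the factors of $\PC(R)$. Then $R=R_1\times\dots\times R_k$, where for each $i$ one of the following holds:
\begin{enumerate}
\item $Q_i$ is cyclic or dihedral, and $R_i=Q_i$;
\item $Q_i=B$ is dihedral, and $R_i$ is $\gen{z_B}$ or $\gen{u,z_B}$ for a meridian $u$;
\item $Q_i$ is non-spherical, and $R_i=C_{Q_i}(\sigma_i)$ for an abelian parabolic subgroup $\sigma_i$.
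\end{enumerate}
In case (3) we may take $\sigma_i=C_{Q_i}(R_i)$, and $R_i$ contains non-central twists. Moreover, a twist of $R$ that commutes with all twists of $R$ is central in $R$.
\end{proposition}

We call the $R_i$ the factors of $R$. Note that $Z(R)$ is generated by twists, and that every product of the above form is admissible.

\begin{proof}
Write $R=\PC(R)\cap C(Y)$ with $Y$ a set of meridians. Each $y\in Y$ normalises $\PC(R)$. By Lemmas~\ref{lem:normaliser} and~\ref{lem:twists}(3), it lies in some $Q_i$ or centralises $\PC(R)$. So $R$ is the product of the groups $R_i=C_{Q_i}(Y\cap Q_i)$, and $\PC(R_i)=Q_i$. The spherical cases follow from Section~\ref{sec:dihedral}.

Assume now that $Q=Q_i$ is non-spherical and standard, and drop the index. Let $X$ be as in Lemma~\ref{lem:full}. The meridians of $Q$ that centralise $R$ fix the axis of a hyperbolic element of $R$. Their closure is therefore proper. It is normalised by $R$, hence abelian. So these meridians generate an abelian parabolic subgroup $\sigma$, and $R=C_Q(\sigma)$.

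We now work in the Deligne complex of $Q$. The fixed set of $\sigma$ is not a single point, since $R$ fixes no point. So it contains a vertex whose stabiliser strictly contains $\sigma$. This stabiliser contains a twist of $R$ outside $\sigma$.

\medskip\noindent\underline{Claim:} A twist $c\in R$ that commutes with all twists of $R$ lies in $\sigma$.
\medskip

Suppose that $c=z_B$. For $g\in R$, the twist $c^g$ lies in $B\times B^\perp$, and Lemma~\ref{lem:type} gives $B^g=B$. This contradicts Lemma~\ref{lem:full}(1).

Suppose that $c$ is a meridian outside $\sigma$, and consider a vertex $hA_T$ fixed by $\sigma$ and $c$. If $c$ lay in a dihedral factor of its stabiliser, that factor would commute with $\sigma$. It would then lie in $R$, contrary to the assumption on $c$. So $c=t^h$ generates a cyclic factor, for some $t\in T$. The generator $t$ is the same at adjacent vertices, hence on the whole connected fixed set of $\gen{\sigma,c}$. For $g\in R$, the commuting meridians $c$ and $c^g$ fix a common vertex of $\Fix(\sigma)$, where both correspond to $t$. Thus $c^g=c$. So $c$ centralises $R$ and lies in $\sigma$, a contradiction. This proves the claim.

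\medskip
It follows that the closure of the set of twists of $R$ is non-abelian, so it equals $Q$. Let $h\in C_Q(R)$. If $h$ were hyperbolic on $X$, all these twists would fix its axis, which is impossible. So $\PC(h)$ is proper, and it is abelian because $R$ normalises it. Its meridians commute with all twists of $R$ by Lemma~\ref{lem:twists}(3). They therefore lie in $R$, and in $\sigma$ by the claim. Hence $C_Q(R)=\sigma$.
\end{proof}

\begin{lemma}\label{lem:finite}
Chains of admissible subgroups have bounded length. The admissible subgroups of an admissible group $R$ fall into finitely many $R$-conjugacy classes, and so do the twists of $R$.
\end{lemma}

\begin{proof}
On passing to a proper admissible subgroup, the closure decreases, or a factor inside a dihedral group decreases, or some $\sigma_i$ increases. This bounds the length of chains.

Let $\sigma(R)$ be the subgroup generated by the central meridians of $R$, and let $M\subseteq R$ be admissible. A meridian centralising $M$ lies in a factor of $\PC(M)$ or centralises $\PC(M)$. Adjoining it to $M$ either changes nothing, or replaces a factor $\gen{z_B}$ by $\gen{u,z_B}$, or adds a cyclic factor. So $M\sigma(R)$ is admissible, and it determines $M$ up to finitely many choices. We may thus assume that $\sigma(R)\subseteq M$.

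Now $M$ is determined up to finitely many choices by the chain $\sigma(R)\subseteq\sigma(M)\subseteq\PC(M)$. There are finitely many such chains up to conjugation by the normaliser of $\sigma(R)$ in $\PC(R)$. The same holds for the centraliser of $\sigma(R)$ in $\PC(R)$, which has finite index in that normaliser. This centraliser is generated by $R$ and the dihedral factors $Q_i$ with $R_i=Z(Q_i)$, and the latter centralise $R$. This proves the second assertion. For twists, take $M=\gen c$.
\end{proof}

\section{The image of a standard generator}\label{sec:image}

In this section $\varphi$ and $\psi$ denote injective endomorphisms of $A$.

\subsection{Iterating an endomorphism}

\begin{lemma}\label{lem:iterate}
\leavevmode
\begin{enumerate}
\item If $R$ is admissible and $\psi(R)\subseteq R$, then $C_R(\psi(R))=Z(R)$. In particular $\psi(Z(R))\subseteq Z(R)$.
\item Let $c$ be a twist such that $\psi(c)$ is a multitwist whose support contains $c$. Then every twist in this support is central in $C(c)$.
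\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\in C_R(\psi(R))$ and put $a_j=\psi^j(a)$. Then $a_j$ commutes with $\psi^n(R)$ for all $n>j$, so the $a_j$ commute with one another. As abelian subgroups have bounded rank, we have $a_n^k\in\gen{a_0,\dots,a_{n-1}}$ for some $n$ and some $k\neq0$. Hence $a_n^k$ commutes with $\psi^n(R)$, and $a^k\in Z(R)$ by injectivity.

By Lemma~\ref{lem:twists}(3), all coordinates of $a$ are central, except possibly in a dihedral factor of $R$. If such a coordinate were not central, $\psi(R)$ would have cyclic projection to that factor. The maximal rank of an abelian subgroup would then be smaller in $\psi(R)$ than in $R$, which is impossible.

(2) Write $g\approx h$ if some non-zero powers of $g$ and $h$ commute. Let $E=\{g\in A\mid g\approx c\}$, and let $a$ belong to the support of $\psi(c)$. By Lemma~\ref{lem:twists}(2), we have $\psi(E)\subseteq E$, and $a\approx\psi(b)$ for all $b\in E$. Thus $a_j\approx\psi^n(b)$ whenever $n>j$, where again $a_j=\psi^j(a)$.

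Since $a\in E$, any finitely many of the $a_j$ have commuting non-zero powers. As above, a non-zero power of some $a_n$ is a product of commuting powers of $a_0,\dots,a_{n-1}$. So $a_n\approx\psi^n(b)$, and hence $a\approx b$, for all $b\in E$. In particular $a$ commutes with every twist of $C(c)$. We conclude by Proposition~\ref{prop:structure}.
\end{proof}

\subsection{Dihedral subgroups}

A dihedral parabolic subgroup $B$ is a \textbf{coordinate} of a subgroup $H$ if $H\subseteq B\times B^\perp$ and the projection $H\to B$ is injective.

\begin{lemma}\label{lem:coord}
Every subgroup $H\subseteq A$ isomorphic to a dihedral Artin group has a coordinate. If $B$ is a coordinate of $H$, then $B$ is a factor of $\PC(H)$, we have $C(H)\subseteq C(B)$, and every coordinate of $\psi(B)$ is a coordinate of $\psi(H)$.
\end{lemma}

\begin{proof}
The kernels of the projections of $H$ to the factors of $\PC(H)$ intersect trivially. Two non-trivial normal subgroups of the Fuchsian group $H/Z(H)$ never commute. So one of these kernels is central, and hence trivial. Replace $H$ by its isomorphic image in the corresponding factor $Q$. We must show that $Q$ is dihedral.

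Suppose that $Q$ is non-spherical, and take $X$ as in Lemma~\ref{lem:full}. Let $z$ generate $Z(H)$. If $z$ is hyperbolic, then $[H,H]$ fixes its axis. So $\PC([H,H])$ is proper, non-abelian and normalised by $H$, which is impossible. If $z$ is elliptic, then $\PC(z)$ is proper and normalised by $H$, hence abelian. It contains all roots of $z$ by Lemma~\ref{lem:twists}(3). But the roots of $z$ in $H$ do not all commute.

Now let $B$ be any coordinate of $H$. The projection of $H$ to $B$ is non-abelian, so $B$ is a factor of $\PC(H)$. Hence $C(H)$ normalises $B$ and projects into $Z(B)$.

If $B'$ is a coordinate of $\psi(B)$, it follows that $\psi(B^\perp)\subseteq C(B')$. So $\psi(H)\subseteq N(B')$, and its projection to $B'$ has central kernel. This projection is therefore injective.
\end{proof}

In particular, two commuting dihedral Artin subgroups have no common coordinate.

\begin{definition}
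A dihedral parabolic subgroup $B$ is \textbf{recurrent} for $\varphi$ if a conjugate of $B$ is a coordinate of $\varphi^n(B)$ for some $n\geq1$. A twist is \textbf{stable} if it lies in a recurrent subgroup.
\end{definition}

By Lemma~\ref{lem:coord}, these notions do not change if $\varphi$ is replaced by a power or composed with a conjugation. There are finitely many conjugacy classes of dihedral parabolic subgroups. So for every $B$ and all large $n$, the group $\varphi^n(B)$ has a recurrent coordinate.

\subsection{Stable twists}

For the rest of this section, assume that $\Gamma$ has no central class.

\begin{lemma}\label{lem:pinned}
Every meridian lies in a dihedral parabolic subgroup. If $B$ is a dihedral parabolic subgroup and $u\in B$ is a meridian, then $C(u)\not\subseteq N(B)$.
\end{lemma}

\begin{proof}
A vertex all of whose edges are labelled $2$ is a central class. This gives the first assertion.

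Let $B=A_{\{s,t\}}$ and $u=s$. If $s$ has a neighbour $r\notin\{s,t\}\cup\{s,t\}^\perp$, then either $r$ or the central twist of $A_{\{s,r\}}$ lies in $C(s)\setminus N(B)$. If $m_{st}$ is even, such a neighbour exists, for otherwise $\{s\}$ is a central class. If $m_{st}$ is odd, one of $s,t$ has such a neighbour, for otherwise $\{s,t\}$ is a central class. This suffices, as $s$ and $t$ are then conjugate in $B$.
\end{proof}

\begin{proposition}\label{prop:stable}
After replacing $\varphi$ by a power, the following holds for every recurrent $B$. Some conjugate $B'$ of $B$ is a coordinate of $\varphi(B)$, and the projection $\varphi(B)\to B'$ is onto. For every twist $c\in B$ there is a twist $\Phi(c)\in B'$ such that
\[\varphi(c)=\Phi(c)^{\pm1}g\qquad\text{and}\qquad C(\varphi(c))=C(\Phi(c)),\]
where $g$ is a multitwist supported on twists whose centralisers strictly contain $C(\Phi(c))$. The map $\Phi$ is a well-defined, injective, $\varphi$-equivariant self-map of the set of stable twists.
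\end{proposition}

\begin{proof}
Let $\psi$ be a power of $\varphi$ followed by a conjugation, chosen so that $B$ is a coordinate of $\psi(B)$. For $b\in B$ write $\psi(b)=\alpha(b)\zeta(b)$, with $\alpha(b)\in B$ and $\zeta(b)\in B^\perp$.

We have $\psi(C(B))\subseteq C(B)$, and $\zeta(b)$ commutes with $\psi(C(B))$. So $\zeta(B)\subseteq Z(B^\perp)$ by Lemma~\ref{lem:iterate}(1). Also $\alpha(z_B)=z_B^k$ for some $k\neq0$. Thus $\psi(z_B)$ is a multitwist with centraliser $N(B)$, and therefore $\psi^{-1}(N(B))=N(B)$.

Let $u\in B$ be a meridian, and choose $h\in C(u)\setminus N(B)$. Then $\psi(h)$ commutes with $\psi(u)$ and does not normalise $B$. So $B$ is not a factor of $\PC(\psi(u))$. This means that $\alpha(u)$ is a power of a meridian.

Hence $\alpha$ induces an injective endomorphism of the triangle group $B/Z(B)$, whose image is generated by three non-hyperbolic elements with product $1$. A finitely generated subgroup of infinite index has a funnel. It therefore acts on a tree with cyclic vertex stabilisers, in such a way that each of its non-hyperbolic elements fixes a vertex. If our image had infinite index, it would fix a vertex by Serre's lemma, and so be cyclic. Thus the index is finite, and the Euler characteristic shows that it is $1$.

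So $\alpha(u)$ is a meridian or the inverse of one. Comparing exponent sums in $\alpha(z_B)=z_B^k$ gives $k=\pm1$, and $\alpha$ is onto. There are at most two conjugacy classes of meridians in $B$. After replacing $\psi$ by $\psi^2$, each $\alpha(u)$ is therefore conjugate in $B$ to $u^{\pm1}$. One power of $\varphi$ serves for all recurrent $B$.

Fix $u$, and compose $\psi$ with a conjugation by an element of $B$ so that $\psi(u)=u^{\pm1}\zeta(u)$. Let $a$ belong to the support of $\zeta(u)$. By Lemma~\ref{lem:iterate}(2),
\[C(a)\supseteq C(u)\cup N(B).\]
So $C(a)$ strictly contains both $C(u)$ and $C(z_B)$. An element of $C(\psi(u))$ permutes the finite support of $\psi(u)$, so it fixes the member with smallest centraliser, which is $u$. Thus $C(\psi(u))=C(u)$. This proves the formula for meridians. It also gives the formula for $z_B$, since $z_B$ is a product of meridians.

The twist $\Phi(c)$ is the member of the support of $\varphi(c)$ with smallest centraliser. So $\Phi$ is well defined and equivariant. Suppose that $\Phi(c)=\Phi(c')$. Then $C(c)=C(c')$, and either both twists are meridians or neither is. In the first case, $c'$ commutes with $z_B$ but not with $B$. So $c'\in B$, and $c'=c$. In the second case, distinct $c,c'$ would give two commuting dihedral subgroups whose images share a coordinate.
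\end{proof}

\begin{lemma}\label{lem:centre}
Let $R$ be admissible with $\varphi(R)\subseteq R$. Then all central twists of $R$ are stable, and $\varphi(Z(R))=Z(R)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:iterate}(1), $\varphi$ acts on $Z(R)$ by a non-singular integer matrix in the basis of central twists. Let $c$ be a basis element. By the Cayley--Hamilton theorem, the identity is a linear combination of arbitrarily high powers of this matrix. So $c$ lies in the support of $\varphi^n(c)$ for arbitrarily large $n$. Fix such an $n$.

Suppose that $c$ is a meridian, lying in a dihedral parabolic subgroup $B$. As $n$ is large, $\varphi^n(B)$ has a recurrent coordinate $B'$. The projection of $\varphi^n(c)$ to $B'$ is not central, so $B'$ contains a meridian $a$ from the support of $\varphi^n(c)$. The twist $c$ lies in $B'$ or in $B'^\perp$. In the second case, Lemma~\ref{lem:iterate}(2) gives $B'\subseteq C(c)\subseteq C(a)$, which is false. So $c\in B'$ is stable.

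Suppose that $c=z_B$. Then $\varphi^n$ maps $N(B)=C(c)$ into itself, and hence maps its centre into itself. If $B_1$ is a dihedral factor of $N(B)$ and $B'$ is a coordinate of $\varphi^n(B_1)$, then $z_{B'}$ lies in the support of $\varphi^n(z_{B_1})$. So $B'$ is again a factor of $N(B)$. Choosing one coordinate for each $B_1$ defines an injection, hence a permutation, of the dihedral factors. Thus $B$ is recurrent.

Finally, pass to a power as in Proposition~\ref{prop:stable}. Then $\Phi$ permutes the basis. Order the basis compatibly with strict inclusion of centralisers. After a permutation of its columns, the matrix is triangular with diagonal entries $\pm1$.
\end{proof}

\section{Invariant subgroups}\label{sec:induction}

This section proves the following statement, whose case $R=A$ is the main implication of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:main}
Suppose that $\Gamma$ has no two-sided separation and no central class. Let $\varphi$ be an injective endomorphism of $A$, and let $R$ be admissible with $\varphi^{-1}(R)=R$. Then $\varphi(R)=R$, and all twists of $R$ are stable.
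\end{proposition}

\subsection{A lemma on free products}

\begin{lemma}\label{lem:free}
Let a finitely generated group $G$ act on a bipartite tree $\mathcal T$ with finite quotient. Suppose that black vertices have trivial stabilisers and white vertices have non-trivial stabilisers. Let $\varphi$ be an injective endomorphism of $G$, and let $f$ be a map from the white vertices to a set $W$ of white vertices. Assume that:
\begin{enumerate}
\item $\varphi(G_v)\subseteq G_{f(v)}$ for all white $v$, with equality if $v\in W$;
\item for white vertices $v,w$ at distance $2$, the sequence $d(f^n(v),f^n(w))$ is bounded.
\end{enumerate}
Then $\varphi$ is onto.
\end{lemma}

\begin{proof}
A non-trivial element fixes at most one vertex, so $f$ is $\varphi$-equivariant. Put $H_n=\varphi^n(G)$.

The non-trivial subgroups $\varphi^{-n}(G_v)$ are the non-trivial vertex groups of a free splitting of $G$. Each is contained in one of the corresponding groups for $n+1$. By Grushko's theorem, the sum of their ranks, taken over conjugacy classes, is non-decreasing and bounded. Once it is constant, the number of classes is non-increasing. So this family of subgroups is independent of $n$ for $n\geq j$, say.

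Consequently, if $g\neq1$ and $\varphi^m(g)$ fixes a vertex $v$ with $m>j$, then $\varphi^{j+1}(g)$ fixes some $w\in W$, and $v=f^{m-j-1}(w)$. By (1),
\begin{equation}\label{eq:full}
H_m\cap G_v\neq1\quad\Longrightarrow\quad G_v\subseteq H_{m-j-1}.
\end{equation}

Let $\mathcal T_n$ be the subtree spanned by the image of $f^n$. These trees decrease, and by (2) the finite graphs $\mathcal T_n/H_n$ have bounded size. For fixed $n$, the forest $H_n\mathcal T_m$ is therefore independent of $m$ for large $m$. Let $Y_n$ be its component containing these $\mathcal T_m$, and let $P_n$ be the stabiliser of $Y_n$ in $H_n$. Then $Y_{n+1}\subseteq Y_n$ and $P_{n+1}\subseteq P_n$. For large $m$ we also have $H_m\subseteq P_n$ and $Y_n=P_n\mathcal T_m$.

The maps $Y_{n+1}/P_{n+1}\to Y_n/P_n$ are thus surjections between graphs of bounded size. They are isomorphisms for large $n$. Consider a vertex of this common quotient. Either its lifts to $Y_n$ have trivial stabiliser in $P_n$ for all large $n$, or they have non-trivial stabiliser for all large $n$. In the second case, \eqref{eq:full} shows that the stabiliser in $P_n$ of each lift $v$ is all of $G_v$.

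So for large $n$ we have isomorphisms of graphs of groups, and $P_n$ is a constant group $P$. For large $m$ we get $H_m\subseteq P\subseteq H_{m+1}$. Since $\varphi$ is injective, it is onto.
\end{proof}

\subsection{The inductive step}

We prove Proposition~\ref{prop:main} by induction on $R$, for all $\varphi$ at once. This is legitimate by Lemma~\ref{lem:finite}. Replace $\varphi$ by a power satisfying Proposition~\ref{prop:stable}. By Lemma~\ref{lem:centre}, $\varphi(Z(R))=Z(R)$ and $\Phi$ permutes the central twists. So we may assume that $R$ is non-abelian.

Let $L$ be the set of non-central twists of $R$. The map $\Phi$ sends stable twists of $L$ into $L$. Let $L_0$ be the set of stable twists of $L$ whose $R$-conjugacy class is periodic under $\Phi$. Every stable twist of $L$ is sent into $L_0$ by a power of $\Phi$.

A set $\Lambda\subseteq L$ of stable twists is a \textbf{cluster} if:
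\begin{itemize}
\item each $\Phi^j(\Lambda)$, for $j\geq0$, has the form $L\cap M$ with $M\subseteq R$ admissible;
\item $\Phi^j(\Lambda)$ is $R$-conjugate to $\Lambda$ for some $j\geq1$.
\end{itemize}
The set of clusters is preserved by $R$ and by $\Phi$. Every cluster lies in $L_0$, since a power of $\Phi$ permutes the finitely many conjugacy classes that it meets.

\begin{lemma}\label{lem:cluster}
Let $(M_n)_{n\geq0}$ be proper admissible subgroups of $R$ with $\varphi^{-1}(M_{n+1})=M_n$. For all large $n$, we have $\varphi(M_n)=M_{n+1}$, and $L\cap M_n$ is a cluster.
\end{lemma}

\begin{proof}
For large $n$, the group $M_n$ is conjugate in $A$ to $M_m$ for infinitely many $m$. Apply the induction hypothesis to $M_n$, and to $\varphi^{m-n}$ followed by a conjugation. We find that all twists of $M_n$ are stable, and that $\varphi^{m-n}(M_n)=M_m$. So $\varphi(M_n)=M_{n+1}$.

It follows that $\Phi$ injects the conjugacy classes of twists of $M_n$ into those of $M_{n+1}$. Their number is finite and is the same for $M_n$ and $M_m$. So $\Phi$ maps the twists of $M_n$ onto those of $M_{n+1}$, and $\Phi(L\cap M_n)=L\cap M_{n+1}$. By Lemma~\ref{lem:finite}, these sets are eventually periodic up to $R$-conjugacy.
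\end{proof}

We use this lemma in two situations.
\begin{itemize}
\item[(a)] Let $c\in L_0$, and take $M_n=C_R(\Phi^n(c))$. Since the class of $c$ is periodic, $L\cap C_R(c)$ is a cluster and $\varphi(C_R(c))=C_R(\Phi(c))$.
\item[(b)] Let $y\in A\setminus N(R)$, and take $M_n=R\cap R^{\varphi^n(y)}$. This is a proper subgroup of $R$. Otherwise $\varphi^n(y)$ would normalise $R$ by Lemma~\ref{lem:finite}, and then so would $y$. Note that $M_n$ contains every element of $R$ that commutes with $\varphi^n(y)$.
\end{itemize}

Consider the equivalence relation on $L$ generated by commuting and by lying in a common cluster. We call its equivalence classes \textbf{families}, and write $R_{\mathcal C}$ for the stabiliser in $R$ of a family $\mathcal C$. By (a), $L_0$ is a union of families. We call these families \textbf{periodic}.

\begin{lemma}\label{lem:family}
If $\mathcal C$ is a periodic family, then so is $\Phi(\mathcal C)$, and $\varphi(R_{\mathcal C})=R_{\Phi(\mathcal C)}$.
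\end{lemma}

\begin{proof}
Let $c\in L_0$. By Lemma~\ref{lem:finite}, the clusters containing $c$ fall into finitely many $C_R(c)$-orbits. By (a), $\Phi$ injects these orbits into the corresponding orbits for $\Phi(c)$. The class of $c$ is periodic, so this injection is a bijection. Thus every cluster containing $\Phi(c)$ is the image of a cluster containing $c$. Hence $\Phi(\mathcal C)$ is a whole family.

Let $g\in R_{\Phi(\mathcal C)}$ and $c\in\mathcal C$, and write $\Phi(c)^g=\Phi(c')$ with $c'\in\mathcal C$. Since $\Phi$ is injective on the $R$-conjugacy classes in $L_0$, we have $c'=c^h$ for some $h\in R_{\mathcal C}$. Then $g\in\varphi(h)C_R(\Phi(c))\subseteq\varphi(R_{\mathcal C})$.
\end{proof}

If $R$ has at least two non-abelian factors, then $L$ is a single family. In that case Lemma~\ref{lem:family} completes the inductive step as soon as $L_0\neq\varnothing$.

Suppose that $R$ has a dihedral factor $B$. Then $z_B$ is stable, so $B$ is recurrent and $L_0\neq\varnothing$. If there is another non-abelian factor, we are done. If there is none, $B$ is the only possible coordinate of $\varphi(B)$, and we conclude by Proposition~\ref{prop:stable} and Lemma~\ref{lem:centre}. So we assume from now on that no factor of $R$ is dihedral.

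\begin{lemma}\label{lem:exists}
Every family contains a twist $c$ such that $\varphi^n(c)$ stabilises a periodic family for all large $n$.
\end{lemma}

\begin{proof}
Suppose first that some $c$ in the family commutes with an element $y\notin N(R)$. Take $M_n$ as in (b). It contains $\varphi^n(c)$, which is not central in $R$. So $L\cap M_n$ is non-empty, by Proposition~\ref{prop:structure}. For large $n$ this set is a cluster preserved by $\varphi^n(c)$, and we are done.

Otherwise $C(c)\subseteq N(R)$ for all $c$ in the family. Such a twist $c$ lies in a factor $C_{Q_i}(\sigma_i)$ of $R$, and in some dihedral parabolic subgroup $B$. The twist $z_B$ normalises $R$, and hence $Q_i$ and $\sigma_i$. As $B$ meets $Q_i$ non-trivially, we get $B\subseteq Q_i$, and $z_B$ centralises $\sigma_i$. So $z_B$ belongs to the family. The meridians of $B$ then normalise $R$ as well, and the same argument gives $B\subseteq R$.

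Let $B'$ be a recurrent coordinate of some $\varphi^k(B)$. By Lemma~\ref{lem:coord}, we have $B'\subseteq R$. So $z_{B'}$ is a stable twist of $L$, and it commutes with $\varphi^k(z_B)$. For large $j$, the element $\varphi^{k+j}(z_B)$ commutes with $\Phi^j(z_{B'})\in L_0$.
\end{proof}

In particular $L_0\neq\varnothing$. It remains to treat the case where $R$ has a single non-abelian factor $C_Q(\sigma)$, with $Q$ non-spherical and with centre $\sigma$. Put
\[G=R/Z(R)=C_Q(\sigma)/\sigma.\]
The map $\varphi$ induces an injective endomorphism of $G$.

\subsection{The tree of families}

After a conjugation we have $Q=A_V$. Let $F=\Fix(\sigma)\cap D_V$. The group $R$ acts on $F$ through its projection to $Q$. A cell stabiliser contains finitely many conjugacy classes of parabolic subgroups, and $C_Q(\sigma)$ has finite index in $N_Q(\sigma)$. So the action is cocompact. Its vertex stabilisers are finitely generated, and hence so is $G$.

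Call a vertex of $F$ a \textbf{node} if its stabiliser in $A$ is exactly $\sigma$. A \textbf{piece} is the closure of a component of the complement of the nodes in $F$. Since $F$ is simply connected, the incidence graph of nodes and pieces is a tree.

At a vertex that is not a node, the twists of $L$ in the stabiliser form a non-empty set. This set is connected under commutation: either the stabiliser is abelian, or the set contains a twist $z_B$ that is central in it. At adjacent vertices these sets are nested. Conversely, each $c\in L$ fixes a non-empty connected subcomplex of $F$ without nodes, and commuting twists have a common fixed vertex in $F$. So the pieces correspond bijectively to the components of $L$ under commutation.

For a family $\mathcal C$, let $F_{\mathcal C}$ be the union of the corresponding pieces.

\begin{lemma}\label{lem:connected}
Each $F_{\mathcal C}$ is connected.
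\end{lemma}

\begin{proof}
It suffices to show that the pieces of a cluster $\Lambda=L\cap M$ have connected union. Intersect $M$ with $Q$, and adjoin $\sigma$ as in the proof of Lemma~\ref{lem:finite}. This does not change $\Lambda$, so we may assume that $\sigma\subseteq M\subseteq Q$.

If $M$ has a central twist outside $\sigma$, then only one piece is involved. Otherwise $M=C_{Q'}(\sigma)$ with $Q'=\PC(M)$, by Proposition~\ref{prop:structure}. Write $Q'=(A_{V'})^g$ with $V'\subseteq V$ and $g\in Q$. The complex $F\cap gD_{V'}$ is connected. Every twist of $\Lambda$ fixes one of its vertices, and each of its vertices other than a node is fixed by a twist of $\Lambda$. The lemma follows.
\end{proof}

Hence the incidence graph $\mathcal T$ of nodes and families is a tree. The group $G$ acts on it with finite quotient, and nodes have trivial stabilisers. In particular a non-trivial element of $G$ fixes at most one vertex.

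A family that is not periodic is connected under commutation. So Lemmas~\ref{lem:family} and~\ref{lem:exists} give an integer $n_0\geq1$ with the following property. For $n\geq n_0$ and every family $\mathcal C$, the images under $\varphi^n$ of the twists of $\mathcal C$ all fix the same periodic family $f_n(\mathcal C)$. It follows that
\begin{equation}\label{eq:elliptic}
\varphi^n(R_{\mathcal C})\subseteq R_{f_n(\mathcal C)}.
\end{equation}

We next compare $\mathcal T$ with the complexes $X_s$ of $A$, for $s\in V$. The group $Q^\perp$ fixes the image of $D_V$ pointwise, so the map $F\to X_s$ is $R$-equivariant. By Lemma~\ref{lem:convex}, a node separating two points of $F$ maps into the geodesic between their images. Applying that lemma at the nodes of $F_{\mathcal C}$ shows that $\bar F_{\mathcal C}$ is convex.

We attach a twist $c(e)$ to each edge $e$ of $X_s$, equivariantly. The twist of $v_0v_1$ is $s$, and the twist of an edge ending at $v_B$ is $z_B$. The stabiliser of $e$ centralises $c(e)$.

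\begin{lemma}\label{lem:edge}
If $e\subseteq\bar F_{\mathcal C}$, then $c(e)\in\mathcal C$. Any two distinct nodes have distinct images in $X_s$ for some $s\in V$.
\end{lemma}

\begin{proof}
Take $x\in F_{\mathcal C}$ mapping into the interior of $e$. The vertices of the smallest cell containing $x$ are the cosets between $gA_{T_0}$ and $gA_T$, for some $T_0\subsetneq T\subseteq V$ and $g\in Q$. We have $\sigma\subseteq(A_{T_0})^g$, and the vertex $gA_T$ lies in the same piece as $x$. Either $c(e)$ generates the centre of a dihedral factor of $(A_T)^g$, or $c(e)=s^g$ generates a cyclic factor and $s\notin T_0$. In both cases $c(e)$ belongs to $L$ and fixes $gA_T$.

Let $gA_U$ and $g'A_{U'}$ be nodes with the same image in every $X_s$, $s\in V$. The image of $gA_U$ is $gv_1$ if $s\in U$, and $gv_0$ otherwise. So $U=U'$, and $g^{-1}g'\in A_U$ by Theorem~\ref{thm:parabolic}(1).
\end{proof}

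\subsection{Bounding the iterates}

The next lemma is the only place where we use the absence of two-sided separations.

\begin{lemma}\label{lem:bounded}
If two families $\mathcal C,\mathcal C'$ are adjacent to a common node, then $d_{\mathcal T}(f_n(\mathcal C),f_n(\mathcal C'))$ is bounded independently of $n$.
\end{lemma}

\begin{proof}
Conjugating by an element of $Q$, we may assume that the node is the coset $A_U$, so that $\sigma=A_U$. The complexes $F_{\mathcal C}$ and $F_{\mathcal C'}$ contain vertices $A_{U\cup\{a\}}$ and $A_{U\cup\{b\}}$, with $a,b\in V\setminus U$. Let $c_a\in\mathcal C$ be the central twist of the factor of $A_{U\cup\{a\}}$ containing $a$. Define $c_b\in\mathcal C'$ in the same way.

Put $T=U\cup V^\perp$. The irreducible components of $a$ in $T\cup\{a\}$ and of $b$ in $T\cup\{b\}$ are spherical. So there is a path from $a$ to $b$ in $\Gamma-T$. List its vertices, insert the twist $z_B$ between the ends of each edge with label at least $3$, and add $c_a$ and $c_b$ at the two ends. This gives twists
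\[c_a=y_0,\ y_1,\ \dots,\ y_k=c_b\]
such that consecutive ones commute and none lies in $A_T=\sigma\times Q^\perp$. Put $g_j=\varphi^n(y_j)$.

\medskip\noindent\underline{Claim:} For large $n$ and each $j$, at most one family contains a twist commuting with $g_j$.
\medskip

If $y_j\notin N(R)$, then by (b) all such twists lie in one cluster. If $y_j\in N(R)$, then $y_j$ normalises $Q$ and $\sigma$. As $y_j\notin A_T$, it belongs to $L$. So $g_j$ is a non-trivial element of $G$, and it fixes at most one vertex of $\mathcal T$. This proves the claim.

\medskip
Let $\mathcal C_0,p_1,\mathcal C_1,\dots,p_N,\mathcal C_N$ be the geodesic of $\mathcal T$ from $f_n(\mathcal C)$ to $f_n(\mathcal C')$. Fix $s\in V$. By Lemma~\ref{lem:edge}, it suffices to bound the size of
\[I=\{\,i\mid 1\leq i<N,\ \bar p_i\neq\bar p_{i+1}\text{ in }X_s\,\}.\]

In $X_s$, the minimal displacement sets $\Min(g_j)$ and $\Min(g_{j+1})$ intersect. If $g_j$ is hyperbolic, its axis lies in $\Min(g_{j\pm1})$. By \eqref{eq:elliptic}, $\Min(g_0)$ meets $\bar F_{\mathcal C_0}$ and $\Min(g_k)$ meets $\bar F_{\mathcal C_N}$. Skipping the hyperbolic $g_j$, we obtain a path from $\bar F_{\mathcal C_0}$ to $\bar F_{\mathcal C_N}$ made of at most $k+1$ geodesic segments, each fixed pointwise by some $g_j$. Let $\gamma$ be the geodesic with the same endpoints. It passes through $\bar p_1,\dots,\bar p_N$ in this order, and $[\bar p_i,\bar p_{i+1}]\subseteq\bar F_{\mathcal C_i}$.

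Choose $\delta>0$ so that distinct vertices of $X_s$ are at least $3\delta$ apart. Choose $\varepsilon>0$ so that every $\varepsilon$-ball centred at distance at least $\delta$ from the vertices lies in the open star of an edge. Both choices are possible because there are finitely many shapes. By CAT($-1$) comparison, all of $\gamma$ lies within $\varepsilon$ of our path, except for a subset of length at most some constant $\lambda=\lambda(k,\varepsilon)$.

For $i\in I$, the segment $[\bar p_i,\bar p_{i+1}]$ contains an interval of length $\delta$ at distance at least $\delta$ from the vertices. For all but $\lambda/\delta$ values of $i$, this interval comes within $\varepsilon$ of a point fixed by some $g_j$. Then $g_j$ fixes an edge $e$ of $\bar F_{\mathcal C_i}$, and so commutes with $c(e)\in\mathcal C_i$. By the claim, each $j$ occurs for at most one $i$. Therefore $|I|\leq\lambda/\delta+k+1$.
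\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:main}]
Apply Lemma~\ref{lem:free} to $\varphi^{n_0}$ and $f=f_{n_0}$, taking for $W$ the set of periodic families. Its hypotheses hold by \eqref{eq:elliptic} and Lemmas~\ref{lem:family} and~\ref{lem:bounded}. So $\varphi$ is onto on $G$. As it is onto on $Z(R)$, we get $\varphi(R)=R$.

Since $\Phi$ permutes the $R$-conjugacy classes in $L_0$, it now follows that $\Phi(L_0)=L_0$. Given any family $\mathcal C$, there is thus a periodic family $\mathcal C'$ with $f(\mathcal C)=f(\mathcal C')$. Then $\varphi^{n_0}(R_{\mathcal C})\subseteq\varphi^{n_0}(R_{\mathcal C'})$, which forces $\mathcal C=\mathcal C'$. Hence $L=L_0$, and all twists of $R$ are stable.
\end{proof}

\section{The co-Hopf property}\label{sec:cohopf}

We now turn to the obstructions. The first construction below extends the one given for cut-vertices in \cite{BMV}. The second extends the transvections of \cite{BM06}, and covers the case of even leaves due to Vaskou \cite{Vas}.

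\begin{proposition}\label{prop:obstructions}
Let $\Gamma$ be an arbitrary presentation graph. If it has a two-sided separation or a central class, then $A_\Gamma$ is not co-hopfian.
\end{proposition}

\begin{proof}
Let $(T,a,b)$ be a two-sided separation. Write $A_\Gamma=A_1*_{A_T}A_2$, where $A_1,A_2$ are standard parabolic subgroups with $a\in A_1$ and $b\in A_2$. Let $c_a$ generate the centre of the spherical factor of $A_{T\cup\{a\}}$ containing $a$, and define $c_b$ similarly. Both elements centralise $A_T$, and neither lies in $A_T$.

Define $\varphi$ to be the identity on $A_1$ and conjugation by $c_bc_a$ on $A_2$. It replaces each letter $g\in A_2\setminus A_T$ of a reduced word by $c_b\cdot c_a\cdot g\cdot c_a^{-1}\cdot c_b^{-1}$, and the result is again reduced. So $\varphi$ is injective. Every element of its image outside $A_1$ has length at least $5$, so $b$ is not in the image.

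Now let $J$ be a central class. Let $z$ be the positive generator of the centre of the factor of $A_{\st(J)}$ containing $J$. Let $\chi:A_\Gamma\to\mathbb Z$ send $J$ to $1$ and the other generators to $0$, so that $\chi(z)>0$. We have
\[A_\Gamma=A_{\st(J)}*_{A_{\st(J)\setminus J}}A_{S\setminus J}.\]
Define $\varphi$ by $g\mapsto gz^{\chi(g)}$ on the first factor and by the identity on the second. Then $\chi\circ\varphi=(1+\chi(z))\chi$, so $\varphi$ is not onto. If an element $g$ of the first factor is sent into the amalgamated subgroup, then $\chi(g)=0$, and so $g=\varphi(g)$. Hence $\varphi$ preserves reduced words and is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:obstructions} with Proposition~\ref{prop:main} for $R=A_\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
No vertex is joined to both ends of an edge by edges labelled $2$. So in a two-sided separation $(T,a,b)$, either $T$ is a single vertex adjacent to $a$ and $b$, or $T\subseteq\{a,b\}^\perp$. Conversely, every separation of either kind is two-sided.

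A vertex all of whose edges are labelled $2$ is a central class. Any other central class contains a vertex of valence one. As $|S|\geq3$, such a vertex forces $\Gamma$ to be disconnected or to have a cut-vertex. The result now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
A complete graph has no separation, and $\st(J)=S$ for every non-empty $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
The graph is locally hyperbolic. With probability tending to $1$, every pair of vertices has two common neighbours joined to both by finite labels at least $5$. A set $T$ separating $a$ from $b$ contains these neighbours. So the irreducible component of $a$ in $T\cup\{a\}$ has at least three elements, and is not spherical. Central classes are excluded in the same way. Finally, the size of the largest clique with all labels $2$ tends to infinity in probability, and such a clique generates a free abelian subgroup.
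\end{proof}

\end{document}
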